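# Duality from Braiding in Twisted Quantum Field Theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the twists available for quantizing charged fields on Moyal space in a constant magnetic background, in any dimension and without expanding in the noncommutativity parameter. A unitary twist of the magnetic translations exists if and only if this parameter changes with the charge by a Morita duality transformation, and the twist is then unique up to gauge. We construct it from dipole coordinates. The resulting oscillators obey exchange relations with a dynamical R-matrix, and they describe ordinary bosons or fermions. On noncommutative tori the one-particle space becomes a Morita equivalence bimodule, and the twisted Fock module is covariant under the duality. For nondegenerate flux, exactly one exchange operator is compatible with the bimodule structure. This extends the duality theorem of Riccardi and Szabo from adjoint to charged fields, and shows that the duality is forced by the braiding.

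## 1 Introduction

In twisted quantum field theory a single Drinfeld twist deforms both the product of fields and the exchange of particles, so that spacetime symmetries survive on Moyal space [1, 2, 3]. Riccardi and Szabo [4] described twisted fields through commuting dipole coordinates and argued that their Fock states have ordinary statistics. They also showed that, on noncommutative tori, the twisted oscillators are covariant under Morita duality.

Their duality argument concerns adjoint fields. Such fields do not feel the abelian flux, so their momenta commute and the braiding is a phase. For charged fields on the plane, [4] twists with auxiliary commuting momenta. The braiding, the product of twisted fields and the original Moyal geometry are then governed by three different matrices, and it is left open when these can be reconciled. Later treatments of second quantization in a magnetic field [5] and of braided gauge theory [6] also use abelian twists. On a torus with flux, however, the available derivatives generate a Heisenberg algebra, and the twist has to be built from them [7, 8].

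We determine all unitary twists of this kind. The twist is allowed to depend on the charge of the state on which it acts, and we impose no continuity or perturbative assumption. If the vacuum sees the noncommutativity parameter $\theta$ and a unit charge feels the magnetic field $F$, we prove that the sector of charge $n$ must see

$$\theta_n=\theta\,(1-nF\theta)^{-1}. \tag{1.1}$$

On a torus this is an $SO(d,d;\mathbb Z)$ transformation. Conversely, whenever (1.1) is defined there is a twist, unique up to gauge. We use it to establish ordinary statistics and Morita covariance for charged fields. For $F=0$ we recover the oscillators and the duality map of [4].

The closest earlier result is due to D'Andrea and Franco [9]. For $d=2$, and as formal power series, they found a twist of the Heisenberg algebra which satisfies a generalized associativity law when the parameter changes as in (1.1). The existence half of our classification is a non-formal version of this in all dimensions. The map (1.1) also governs the formal deformation of line bundles [10, 11], and a formal obstruction to charge independent twists is given in [12]. Charge dependent twists are dynamical twists in the sense of [13]. These were studied formally by Xu [14] and classified for finite groups by Etingof and Nikshych [15], from whom we take the idea of studying a twist through its bimodules. The bimodules that we obtain on tori, and their products, are well known [16, 17, 18]. To our knowledge, the non-formal classification, the charged Fock space, and the uniqueness and covariance of its braiding are new.

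The paper is arranged as follows. Section 2 defines twists in magnetic backgrounds and states their classification, which is proved in Section 3. Section 4 constructs the twisted Fock space. Section 5 treats noncommutative tori and dual Fock modules.

## 2 Twists in Magnetic Backgrounds

In this section we fix the class of twists to be considered and extract from each of them a set of noncommuting coordinates.

### 2.1 Magnetic Translations

Let $F$ be a real antisymmetric $d\times d$ matrix of any rank. A *Weyl system of flux $F$* is a strongly continuous family of unitaries $W(x)=e^{ix\cdot K}$, $x\in\mathbb R^d$, on a separable Hilbert space, with

$$W(x)W(y)=e^{\frac i2x\cdot Fy}\,W(x+y).$$

We abbreviate this as $[K,K]=-iF$, where $[A,B]$ is the matrix with entries $[A_i,B_j]$. All commutation relations are meant in this exponentiated form. By the Stone–von Neumann theorem [19], a Weyl system with invertible commutator matrix is a multiple of a unique irreducible one.

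On $L^2=L^2(\mathbb R^d)$, with position $X$ and momentum $P$, set $K=P-\frac12FX$ and $D=P+\frac12FX$. Then

$$[K,K]=-iF,\qquad [D,D]=iF,\qquad [K,D]=0,\qquad [X,K]=[X,D]=i. \tag{2.1}$$

Let $\mathcal W_F$ be the von Neumann algebra generated by the $e^{ix\cdot K}$. These form a projective regular representation of $\mathbb R^d$, so $\mathcal W_F$ is the commutant of the $e^{ix\cdot D}$. We call a real linear combination of positions and momenta *linear*.

Take two legs $L^2\otimes L^2$ with fluxes $F$ and $F'$, and put $K_{12}=K_1+K_2$. For $j=1,2$, the pair $(X_j,K_{12})$ has the commutators of $(X,K)$ at flux $F+F'$. Hence there are normal homomorphisms $\pi_j:B(L^2)\to B(L^2\otimes L^2)$ with

$$\pi_j(X)=X_j,\qquad \pi_j(K)=K_{12}.$$

Their common restriction to $\mathcal W_{F+F'}$ is the coproduct $\Delta$. The algebra $\mathcal W_0$ consists of the bounded measurable functions of the momentum. If one leg has zero flux and momentum $p$, then $\Delta(A)$ acts on the other leg as $e_p^*Ae_p$, where $e_p=e^{ip\cdot X}$.

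A *Gaussian* is a phase times a finite product of operators $e^{iH}$, with each $H$ a symmetric homogeneous quadratic polynomial in the $K_j$ of the legs. We need two facts about Gaussians.

First, *a unitary that normalizes the linear operators and commutes with every $D_j$ is Gaussian.* Its symplectic matrix fixes the span of the $D_j$ pointwise. The group of such matrices is a semidirect product of a symplectic group and a connected unipotent group, so it is connected. Its Lie algebra consists of the quadratic polynomials commuting with the $D_j$, which are those in the $K_j$. The symplectic matrix determines the unitary up to a phase.

Second, *Gaussians act in arbitrary Weyl systems, and identities between them on copies of $L^2$ remain true there.* To see this, diagonalize the central combinations of the $K_j$. In the irreducible components, each $e^{iH}$ depends strongly continuously on the central character. On copies of $L^2$ these characters occur with Lebesgue measure. An identity valid there holds for almost all characters, and hence for all. Gaussians transform the $K_j$ linearly, so they act continuously on smooth vectors.

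### 2.2 Charge Dependent Twists

Let $I$ be a nonempty set of sectors, with a constant background $\Phi_a$ for each $a\in I$. A field of type $ab$ takes sector $b$ to sector $a$ and feels the flux $F_{ab}=\Phi_a-\Phi_b$. We write $\mathcal W_{ab}$ for the corresponding algebra. The main example is $I=\mathbb Z$ with $\Phi_n=nF$, where $n$ is the charge.

A *twist* is a family of unitaries $J_{abc}\in\mathcal W_{ab}\bar\otimes\mathcal W_{bc}$ satisfying

$$(\Delta\otimes\mathrm{id})(J_{acl})\,(J_{abc}\otimes1)=(\mathrm{id}\otimes\Delta)(J_{abl})\,(1\otimes J_{bcl}). \tag{2.2}$$

This is the condition that makes $f\star g=\mu J_{abc}(f\otimes g)$ associative, where $\mu$ is the pointwise product. For $I=\mathbb Z$ it is the dynamical twist equation, and an ordinary Drinfeld twist is a solution depending only on differences of labels. Unitaries $g_{ab}\in\mathcal W_{ab}$ act by the gauge transformation

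$$J_{abc}\longmapsto\Delta(g_{ac})\,J_{abc}\,(g_{ab}^*\otimes g_{bc}^*).$$

The function $J_{aaa}(p,q)$ satisfies the 2-cocycle identity on $\mathbb R^d$ almost everywhere. Such a function agrees almost everywhere with a Borel cocycle [20], and every Borel cocycle is cohomologous to a unique antisymmetric bicharacter [21]. After a gauge transformation we may therefore assume

$$J_{aaa}(p,q)=e^{-\frac i2p\cdot\theta_aq}. \tag{2.3}$$

The antisymmetric matrix $\theta_a$ is gauge invariant. It is the Moyal parameter seen by neutral fields in sector $a$. Our main result is the following classification.

*The map $J\mapsto(\theta_a)_{a\in I}$ is a bijection from gauge classes of twists onto the families of real antisymmetric matrices satisfying*

$$\theta_a-\theta_b=\theta_aF_{ab}\,\theta_b\qquad\text{for all }a,b\in I. \tag{2.4}$$

*Every gauge class contains a Gaussian twist.*

To solve (2.4), put $M_{ab}=1-\theta_bF_{ab}$. The transpose of (2.4) is the first of the identities

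$$M_{ab}\,\theta_a=\theta_b,\qquad M_{bc}M_{ab}=M_{ac}, \tag{2.5}$$

and the second follows from the first. In particular $M_{ab}$ is invertible, with inverse $M_{ba}=1+\theta_aF_{ab}$. Fix a label $o$. It follows that $\theta_o$ extends to a solution only if every $1-F_{ao}\theta_o$ is invertible, and that then $\theta_a=\theta_o(1-F_{ao}\theta_o)^{-1}$. Direct substitution shows that these matrices do solve (2.4).

### 2.3 Left and Right Coordinates

Let $J$ be any twist obeying (2.3). On a leg of type $ab$ define

$$L_p=e_p\,J_{aab}(p),\qquad R_q=e_q\,J_{abb}(q),$$

where the argument is the momentum of the neutral leg. These are left and right star multiplication by plane waves. Equation (2.2) for the labels $aaab$, $aabb$ and $abbb$ reads

$$L_pL_q=e^{-\frac i2p\cdot\theta_aq}L_{p+q},\qquad L_pR_q=R_qL_p,\qquad R_qR_p=e^{-\frac i2p\cdot\theta_bq}R_{p+q}$$

for almost all $p,q$. Integrating $L$ or $R$ against $L^1$ functions gives a nondegenerate contractive representation of a twisted convolution algebra. Any such representation comes from a strongly continuous projective unitary representation. After a change on a null set, we thus have $L_p=e^{ip\cdot\hat x}$ and $R_q=e^{iq\cdot\hat y}$ with

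$$[\hat x,\hat x]=i\theta_a,\quad[\hat y,\hat y]=-i\theta_b,\quad[\hat x,\hat y]=0,\quad[\hat x,D]=[\hat y,D]=i. \tag{2.6}$$

The last relations hold because $\mathcal W_{ab}$ commutes with $D$. The operators $\hat x$ and $\hat y$ need not be linear in general. On a leg of type $aa$, however, (2.3) gives

$$\hat x=X-\tfrac12\theta_aK,\qquad\hat y=X+\tfrac12\theta_aK. \tag{2.7}$$

Now write $J=J_{abc}$ and use (2.2) for the labels $aabc$, $abbc$ and $abcc$. Inserting $\Delta(A)=e_p^*Ae_p$ for the neutral leg, we get

$$J(L_p\otimes1)J^*=\pi_1(L_p),\qquad J(R_p\otimes L_p^*)J^*=e_p\otimes e_p^*,\qquad J(1\otimes R_p)J^*=\pi_2(R_p).$$

By continuity these hold for all $p$. Together with the fact that $J$ commutes with the $D_j$, they say that conjugation by $J$ acts as

$$\hat x_1\mapsto\pi_1(\hat x),\qquad\hat y_1-\hat x_2\mapsto X_1-X_2,\qquad\hat y_2\mapsto\pi_2(\hat y),\qquad D_j\mapsto D_j. \tag{2.8}$$

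The arguments of $\pi_1$ and $\pi_2$ are the coordinates of type $ac$.

## 3 Duality from Braiding

We now prove the classification. The reason behind it is that (2.8) prescribes the images of $5d$ operators, while the phase space of two particles has dimension only $4d$.

### 3.1 Necessity of the Duality Relation

By (2.1) and (2.6), a combination $p\cdot\hat x+q\cdot\hat y+x\cdot D$ on a leg of type $ab$ commutes with $\hat x$, $\hat y$ and $D$ exactly when

$$x=-\theta_ap,\qquad x=\theta_bq,\qquad p+q=F_{ab}\,x. \tag{3.1}$$

Apply (2.8) to $J_{aba}$, which acts on a particle and its antiparticle. The combined type is $aa$, so by (2.7) all five images are linear operators. The linear operators on two legs form a space of dimension $4d$. Hence there is a space $\mathcal N\subset\mathbb R^{5d}$, of dimension at least $d$, of coefficients for which

$$\big(p\cdot\hat x_1+q\cdot\hat y_1+x\cdot D_1\big)+\big(-q\cdot\hat x_2+p'\cdot\hat y_2+x'\cdot D_2\big)=0.$$

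The two brackets act on different legs, so each is a scalar. Each therefore obeys (3.1), the second with $a$ and $b$ interchanged. This gives

$$x=x'=\theta_bq,\qquad p'=-p=(1-F_{ab}\theta_b)\,q.$$

An element of $\mathcal N$ is thus determined by $q$. Consequently $\dim\mathcal N=d$, and every $q\in\mathbb R^d$ occurs. The remaining condition $x=-\theta_ap$ becomes $\theta_a(1-F_{ab}\theta_b)=\theta_b$, which is (2.4).

The argument has two further consequences. Since the first bracket is a scalar for every $q$, there is a vector $s_{ab}\in\mathbb R^d$ with

$$\hat y=M_{ab}\,\hat x+\theta_bD+s_{ab}. \tag{3.2}$$

Since $\dim\mathcal N=d$, the images in (2.8) span all linear operators, so the five families act irreducibly on $L^2\otimes L^2$. If $A$ commutes with $\hat x$ and $D$, then by (3.2) $A\otimes1$ commutes with all five families, and $A$ is a scalar. Thus *$\hat x$ and $D$ act irreducibly on $L^2$.*

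### 3.2 Construction from Dipole Coordinates

Suppose now that $(\theta_a)$ solves (2.4). We first construct linear operators obeying (2.6). The commutator matrix required of $(\hat x,D)$ is $i$ times

$$\begin{pmatrix}\theta_a&1\\-1&F_{ab}\end{pmatrix},$$

which has determinant $\det M_{ba}\neq0$. It defines a symplectic space of dimension $2d$, as do the linear operators on $L^2$. Both spaces contain the span of $D$, with the same restricted form. Witt's extension theorem [22] extends this identification to an isometry, and so provides a linear $\hat x$ with the required commutators.

The difference $\hat x-X$ commutes with $D$, whence

$$\hat x=X+\Lambda_{ab}K,\qquad\Lambda_{ab}^\top-\Lambda_{ab}-\Lambda_{ab}F_{ab}\Lambda_{ab}^\top=\theta_a. \tag{3.3}$$

For $a=b$ we choose $\Lambda_{aa}=-\frac12\theta_a$. For antisymmetric $\Lambda_{ab}$, (3.3) is the first dipole equation of [4], up to sign conventions. Dropping antisymmetry makes it solvable in all cases.

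Define $\hat y=M_{ab}\hat x+\theta_bD$. Using (2.5), we find

$$[\hat y,D]=iM_{ab}+i\theta_bF_{ab}=i,\qquad[\hat y,\hat x]=i(M_{ab}\theta_a-\theta_b)=0,\qquad[\hat y,\hat y]=-i\theta_b,$$

so all of (2.6) holds.

Consider $N$ legs of types $a_0a_1,\dots,a_{N-1}a_N$, and put $\lambda_j=\hat y_j-\hat x_{j+1}$. The operators $D_j$, $\hat x_1$ and $\lambda_j$ form a basis of the linear operators. By (2.6), the $\lambda_j$ commute among themselves and with $\hat x_1$. The assignment

$$D_j\mapsto D_j,\qquad\hat x_1\mapsto X_1+\Lambda_{a_0a_N}\sum_jK_j,\qquad\lambda_j\mapsto X_j-X_{j+1} \tag{3.4}$$

therefore preserves all commutators. By the Stone–von Neumann theorem it is implemented by a unitary, unique up to a phase. This unitary is Gaussian by Section 2.1. For $N=2$ we call it $J_{abc}$.

The operator $J_{abc}$ also satisfies the third relation in (2.8). Indeed, both $J_{abc}\hat y_2J_{abc}^*$ and $\pi_2(\hat y)$ are linear and commute with $D_1$, $X_1-X_2$ and $\pi_1(\hat x)=\pi_2(\hat x)+X_1-X_2$. Both have commutator $i$ with $D_2$. They are therefore equal.

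To check (2.2), note that $(\Delta\otimes\mathrm{id})(J_{acl})$ equals $(\pi_j\otimes\mathrm{id})(J_{acl})$ for both $j$, and that it commutes with $X_1-X_2$. Conjugating successively by the two factors on the left of (2.2) gives

$$\begin{aligned}\hat x_1&\mapsto\pi_1(\hat x)\mapsto X_1+\Lambda_{al}(K_1+K_2+K_3),\\ \lambda_1&\mapsto X_1-X_2\mapsto X_1-X_2,\\ \lambda_2&\mapsto\pi_2(\hat y)-\hat x_3\mapsto X_2-X_3.\end{aligned}$$

On the right of (2.2), the factor $1\otimes J_{bcl}$ fixes $\hat x_1$, sends $\lambda_1$ to $\hat y_1-(1\otimes\pi_1(\hat x))$, and sends $\lambda_2$ to $X_2-X_3$. The factor $(\mathrm{id}\otimes\pi_1)(J_{abl})$ then produces the same three results. Both sides implement (3.4), so the left side is a phase $\omega_{abcl}$ times the right side.

Comparing the five bracketings of four legs gives

$$\omega_{oabc}\,\omega_{oacl}\,\omega_{abcl}=\omega_{obcl}\,\omega_{oabl}.$$

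Replacing $J_{abc}$ by $\omega_{oabc}J_{abc}$, with $o$ fixed, makes (2.2) exact. Finally, the Moyal twist implements (3.4) when $a=b=c$, so $J_{aaa}$ agrees with it up to a phase. A constant gauge transformation removes that phase. We have obtained a Gaussian twist with the prescribed parameters.

For later use we record its Leibniz rule. Write $[\hat x,K]=iS_{ab}$ and $[\hat y,K]=iY_{ab}$, so that $S_{ab}=1-\Lambda_{ab}F_{ab}$ and $Y_{ab}=M_{ab}S_{ab}$. These matrices are invertible, because $K$ commutes with $D$ and $(\hat x,D)$ is a basis. The operator $J_{abc}^*K_{12}J_{abc}$ is linear and commutes with the $D_j$. Taking its commutators with $\hat x_1$ and $\hat y_2$, we find

$$J_{abc}^*K_{12}J_{abc}=A_{abc}K_1+B_{abc}K_2,\qquad A_{abc}^\top=S_{ab}^{-1}S_{ac},\quad B_{abc}^\top=Y_{bc}^{-1}Y_{ac}. \tag{3.5}$$

### 3.3 Uniqueness of the Twist

Let $\tilde J$ be any twist obeying (2.3) with the same $\theta_a$. Denote its coordinates by $\tilde x,\tilde y$ and its constants in (3.2) by $s_{ab}$. A gauge transformation with $g_{aa}(p)=e^{ip\cdot t_a}$ preserves (2.3). It acts by

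$$\tilde x\mapsto g_{ab}\tilde xg_{ab}^*-t_a,\qquad\tilde y\mapsto g_{ab}\tilde yg_{ab}^*-t_b,\qquad s_{ab}\mapsto s_{ab}-t_b+M_{ab}t_a. \tag{3.6}$$

For any choice of the $t_a$, the Weyl systems $(\tilde x-t_a,D)$ and $(\hat x,D)$ are irreducible and have the same invertible commutator matrix. They are therefore intertwined by a unitary $g_{ab}$. It commutes with $D$, so it lies in $\mathcal W_{ab}$. For $a=b$, (2.7) shows that $g_{aa}(p)=e^{ip\cdot t_a}$ will do. Hence we can always arrange that $\tilde x=\hat x$ and $\tilde y=\hat y+s_{ab}$.

By (2.8), $\tilde J_{abc}$ then acts on the basis $D_1,D_2,\hat x_1,\lambda_1$ as $J_{abc}$ does, except that $\lambda_1\mapsto X_1-X_2-s_{ab}$. Since

$$\hat y_2=M_{bc}\big(M_{ab}\hat x_1+\theta_bD_1-\lambda_1\big)+\theta_cD_2,$$

it sends $\hat y_2$ to $\pi_2(\hat y)+M_{bc}s_{ab}$. The third relation in (2.8) now requires

$$s_{ac}=M_{bc}s_{ab}+s_{bc}.$$

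Repeat the gauge fixing with $t_a=s_{oa}$. By (3.6), this sets every $s_{ab}$ to zero.

Both twists now implement (3.4), so $\tilde J_{abc}=\nu_{abc}J_{abc}$ for some phases $\nu_{abc}$. Equation (2.2) with first label $o$ gives $\nu_{abc}=\nu_{oab}\nu_{obc}/\nu_{oac}$. The constant gauge transformation $g_{ab}=\nu_{oab}$ turns $\tilde J$ into $J$. This completes the classification.

### 3.4 Self-Dual Points

Take $I=\mathbb Z$, $\Phi_n=nF$ and $\theta_0=\theta$. The classification says that *a twist exists if and only if $\det(1-nF\theta)\neq0$ for all $n$, and its parameters are then given by (1.1).* The self-dual point $F=\theta^{-1}$ of [4] is the first of a sequence of obstructions. If $1-nF\theta$ is singular, no twist can connect the vacuum to the sector of charge $n$.

It also follows that *an ordinary Drinfeld twist with parameter $\theta$ exists if and only if $\theta F\theta=0$.* Necessity is (2.4) with $\theta_1=\theta_0$. Conversely, if $\theta F\theta=0$ then the components of $\theta K$ commute, and $\exp(-\frac i2\theta_{ij}K^i\otimes K^j)$ is an abelian twist. For invertible $\theta$ and $F\neq0$, one twist can thus govern both the product and the braiding only if it depends on the charge.

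## 4 The Twisted Fock Space of Charged Fields

In this section we second quantize the Gaussian twist with parameters (1.1). The one-particle space is $\mathfrak h=\bigoplus_k\mathfrak h_k$, where $\mathfrak h_k$ has charge $k\in\mathbb Z$ and carries any Weyl system of flux $kF$. Antiparticles are therefore included. Upper and lower signs refer to bosons and fermions.

### 4.1 Action of the Permutation Group

Let $Q$ be the charge operator, and let $\mathsf J(n)$ act as $J_{n+k+k',\,n+k',\,n}$ on two legs of charges $k$ and $k'$. Following the prescription of [4], we define the twisted flip by

$$\sigma(n)=\mathsf J(n)^*\,\tau\,\mathsf J(n), \tag{4.1}$$

where $\tau$ is the ordinary flip. On $N$ legs, define $J^{(1)}=1$ and $J^{(N+1)}=\mathsf J(0)\,(1\otimes J^{(N)})$. Here the second leg of $\mathsf J(0)$ carries the total $K$ and $Q$ of the last $N$ particles.

By (2.2), any other bracketing of the legs gives the same operator. Bracketing legs $j$ and $j+1$ first, we get

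$$J^{(N)}=V\;\mathsf J(Q_{j+2}+\dots+Q_N)_{j,j+1}.$$

The unitary $V$ involves these two legs only through $K_j+K_{j+1}$ and $Q_j+Q_{j+1}$. It thus commutes with their transposition $\tau_j$, and

$$\sigma_j:=\sigma(Q_{j+2}+\dots+Q_N)_{j,j+1}=J^{(N)*}\,\tau_j\,J^{(N)}. \tag{4.2}$$

We conclude that *the twisted flips define a unitary representation of the permutation group $S_N$, and $J^{(N)}$ maps their joint $\pm1$ eigenspace onto the ordinary Bose or Fermi space.* The braid relation among the $\sigma_j$ is the dynamical Yang–Baxter equation for $\tau\sigma(n)$. The unitary $J^{(N)}$ commutes with the sum of one-particle Hamiltonians whenever these commute with $K$ and $Q$. In particular, the twist changes none of the multiplicities of the many-body Landau levels.

### 4.2 Twisted Oscillators

Let $\mathcal H$ be the ordinary Fock space over $\mathfrak h$, with vacuum $\Omega$ and (anti)symmetrizers $\Pi_N$. On an $N$-particle state $\Psi$ define

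$$\mathsf a^*_\theta(f)\Psi=\sqrt{N+1}\;\Pi_{N+1}\,\mathsf J(0)(f\otimes\Psi), \tag{4.3}$$

and let $\mathsf a_\theta(f)$ be the adjoint. For $F=0$ this gives $\mathsf a^*_\theta(p)=\mathsf a^*(p)\,e^{-\frac i2p\cdot\theta P}$, with $P$ the total momentum. These are the oscillators of [4], up to the sign convention for $\theta$.

The total $K$ and $Q$ commute with the symmetrizers, so

$$\mathsf a^*_\theta(f_1)\cdots\mathsf a^*_\theta(f_N)\,\Omega=\sqrt{N!}\;\Pi_N\,J^{(N)}(f_1\otimes\dots\otimes f_N).$$

Applying $J^{(N)*}$ to the test functions restores the commutative amplitudes. This is the magnetic counterpart of the equivalence found in [2, 3, 4].

Write $\mathsf a^*_\theta\mathsf a^*_\theta(h)$ for the continuous linear extension of $f\otimes g\mapsto\mathsf a^*_\theta(f)\mathsf a^*_\theta(g)$. Let $(w_i)$ be an orthonormal basis of $\mathfrak h$. On finite particle states, with the sum converging weakly, we have

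$$\begin{aligned}\mathsf a^*_\theta\mathsf a^*_\theta(h)&=\pm\,\mathsf a^*_\theta\mathsf a^*_\theta\big(\sigma(n)h\big)\qquad\text{on states of charge }n,\\ \mathsf a_\theta(f)\,\mathsf a^*_\theta(g)&=\langle f,g\rangle\pm\sum_{i,j}\mathsf a^*_\theta(w_i)\,\big\langle f\otimes w_i,\;\sigma(Q)(g\otimes w_j)\big\rangle\,\mathsf a_\theta(w_j).\end{aligned} \tag{4.4}$$

To derive these, conjugate each $N$-particle space by $J^{(N)}$. Then $\Pi_N$ becomes the projector $\Pi^\theta_N$ built from the $\sigma_j$. The operator $\mathsf a^*_\theta(f)$ becomes $\sqrt{N+1}\,\Pi^\theta_{N+1}(f\otimes\,\cdot\,)$, and $\mathsf a_\theta(f)$ becomes $\sqrt N$ times contraction with $f$ in the first leg. The first relation is then $\Pi^\theta_{N+2}\,\sigma_1=\pm\Pi^\theta_{N+2}$. The second follows from the group algebra identity

$$(N+1)\,\Pi^\theta_{N+1}=(1\otimes\Pi^\theta_N)(1\pm N\sigma_1)(1\otimes\Pi^\theta_N)$$

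upon inserting $\Psi=N^{-1/2}\sum_jw_j\otimes\mathsf a_\theta(w_j)\Psi$.

### 4.3 The Moyal Plane

For $d=2$, put $F=\phi\,\epsilon$ and $\theta=\vartheta\,\epsilon$, where $\epsilon$ is the antisymmetric symbol and $\phi\vartheta>0$. Consider particles of unit charge, so that only labels $n\geq0$ occur, and set $\rho_n=1+n\phi\vartheta$. Then $\theta_n=\theta/\rho_n$. Equation (3.3) has an antisymmetric solution with $S_{ab}=Y_{ab}^{-1}=\sqrt{\rho_b/\rho_a}$, and (3.5) becomes

$$J_{abc}^*K_{12}J_{abc}=\sqrt{\rho_c/\rho_b}\;K_1+\sqrt{\rho_a/\rho_b}\;K_2.$$

The flip $\sigma(n)$ fixes this combination and reverses the one commuting with it. It therefore acts on $(K_1,K_2)$ as the reflection with unit normal

$$\big(\sqrt{\rho_{n+2}},\,-\sqrt{\rho_n}\,\big)\big/\sqrt{2\rho_{n+1}}.$$

For three particles, the normals of $\sigma_1$ and $\sigma_2$ have inner product $-\sqrt{\rho_1\rho_2}/(2\sqrt{\rho_1\rho_2})=-\frac12$. This is the value required by the relations of $S_3$.

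Suppose instead that one keeps $\theta$ fixed and uses $\exp(-\frac i2\theta_{ij}K^i\otimes K^j)$. This operator rotates $(K_1,K_2)$ through the angle $\phi\vartheta/2$, and the same inner product becomes $-\frac12\cos(\phi\vartheta)$. The product of the two flips then has infinite order for all but countably many values of $\phi\vartheta$. Generically these flips do not represent the permutation group at all.

## 5 Charged Twisted Fields on Noncommutative Tori

We now show that on a torus (2.4) is Morita duality, and that the twisted Fock module is covariant under it. As in [4, 9], the generators $K$ are here the covariant derivatives.

### 5.1 Duality Frames

Let $\mathbb T=\mathbb R^d/\mathbb Z^d$. For each label $a$, let $E_a$ be a hermitean vector bundle on $\mathbb T$ with a unitary connection of irreducible holonomy. We assume that $K=-i\nabla$ obeys $[K,K]=-i\Phi_a$, a constant multiple of the identity in each fibre. Parallel transport along straight lines defines a Weyl system of flux $F_{ab}$ on the square integrable sections of $\mathrm{Hom}(E_b,E_a)$. Its smooth vectors are the smooth sections, which form a space $\mathcal E_{ab}$.

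Let $\mu$ restrict a smooth section on $\mathbb T\times\mathbb T$ to the diagonal and compose its two factors. This is a continuous surjection onto $\mathcal E_{ac}$, and $K\mu=\mu K_{12}$. Differentiating $e^{-itH(K)}\mu\,e^{itH(K_{12})}$ in $t$ shows that $\mu$ intertwines Gaussians. Given a solution of (2.4), the product $\mu_\star=\mu J_{abc}$ is therefore associative.

Consider the algebra $\mathcal A_a=\mathcal E_{aa}$, with $E_a$ of rank $r$. The bundle $\mathrm{End}\,E_a$ is flat, and its holonomies are commuting automorphisms of the $r\times r$ matrices. By Schur's lemma, their joint eigenspaces are one-dimensional and spanned by unitaries $\xi_\gamma$. These are the 't Hooft matrices. The characters $\gamma$ form a finite group $G$, and with $\xi_0=1$ we have

$$\xi_\gamma\xi_\delta=\kappa(\gamma,\delta)\,\xi_{\gamma+\delta}=\beta(\gamma,\delta)\,\xi_\delta\xi_\gamma,$$

where $\kappa$ is a 2-cocycle and $\beta$ an alternating bicharacter. We may write $G=\Gamma/2\pi\mathbb Z^d$ for a momentum lattice $\Gamma$. The sections $\Xi_p=e^{ip\cdot x}\xi_{[p]}$, $p\in\Gamma$, form a Fourier basis of $\mathcal A_a$, and

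$$\Xi_p\star\Xi_q=\beta(p,q)\,e^{-ip\cdot\theta_aq}\;\Xi_q\star\Xi_p. \tag{5.1}$$

Thus $\mathcal A_a$ is a smooth noncommutative torus.

The products $\mathcal E_{ab}\star\mathcal E_{ba}$ span an ideal in $\mathcal A_a$. This ideal is dense, because $J_{aba}$ is an automorphism of the smooth sections on $\mathbb T\times\mathbb T$ and $\mu$ is surjective. The invertible elements of a smooth noncommutative torus form an open set, so the ideal is all of $\mathcal A_a$. By Morita's theorem, *$\mathcal E_{ab}$ is an equivalence bimodule between $\mathcal A_a$ and $\mathcal A_b$*, and for every label $c$

$$\mathcal E_{ab}\cong\mathrm{Hom}_{\mathcal A_c}(\mathcal E_{bc},\mathcal E_{ac}). \tag{5.2}$$

For the powers $E_n=\mathcal L^n$ of a line bundle, $\mathsf m=F/2\pi$ is an integer matrix. The dimensionless parameters $\Theta_n=2\pi\theta_n$ are then $\Theta_0(1-n\mathsf m\Theta_0)^{-1}$, which is an $SO(d,d;\mathbb Z)$ orbit [16]. Each particle that is created implements one Morita equivalence.

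Equation (5.2) describes the same field as a map between gauge bundles over any of the tori $\mathcal A_c$. We call the choice of $c$ a *duality frame*. Three pieces of data are independent of the frame.

The first is the star product, which is composition in (5.2). The second is the real span of the covariant derivatives. Indeed, by (3.5), $(Y_{ac}^\top)^{-1}K$ is the connection on the $\mathcal A_c$-module $\mathcal E_{ac}$. The connection that it induces on (5.2) is $(Y_{ac}^\top)^{-1}A_{abc}K$, an invertible combination of the $K^i$. The third is the set of generators $\Xi_p$ up to phases, since these are the unitary joint eigenvectors of the covariant derivatives.

### 5.2 Uniqueness of the Braiding

Take $E_n=E\otimes\mathcal L^n$, where $E$ has rank $r$ and $\mathcal L$ has flux $F$. The one-particle space

$$\mathfrak h=L^2(\mathrm{End}\,E\otimes\mathcal L)=\bigoplus_{\gamma\in G}\mathfrak h^\gamma$$

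is the completion of each $\mathcal E_{n+1,n}$. Here $\mathfrak h^\gamma$ consists of the sections proportional to $\xi_\gamma$.

This field has two descriptions. In the matrix description it is an $r\times r$ matrix with 't Hooft boundary conditions, and its entries are exchanged by $\sigma(n)$. In the dual description it is an element of a bimodule between the tori (5.1), and has no matrix indices. Its exchange operator should then be fixed by the frame independent data alone.

On $\mathcal E_{n+2,n+1}\otimes\mathcal E_{n+1,n}$ define

$$C_p(f\otimes g)=(f\star\Xi_p)\otimes(\Xi_p^{-1}\star g).$$

For commutative fields this is a plane wave in the separation of the two particles. We call a unitary $\hat\sigma$ on $\mathfrak h\otimes\mathfrak h$ an *exchange operator* if it maps the smooth sections onto themselves and:

1. it leaves the star product unchanged, $\mu_\star\hat\sigma=\mu_\star$;
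2. it reverses the separation, $\hat\sigma C_p=C_{-p}\hat\sigma$ for all $p\in\Gamma$;
3. it normalizes the real span of the components of $K_1$ and $K_2$.

These conditions are the same in every duality frame. Let $\beta$ also denote the operator that multiplies $\mathfrak h^\gamma\otimes\mathfrak h^\delta$ by $\beta(\gamma,\delta)$. We will prove the following.

*For every $F$, the operator $\hat\sigma(n)=\sigma(n)\beta$ is an exchange operator. If $F$ is invertible, it is the only one.*

Put $J=J_{n+2,n+1,n}$. Multiplication by $\Xi_p$ shifts $K$ by $p$, just as $e_p$ does. The derivation of the second relation in (2.8) therefore gives $JC_pJ^*=C_p^0$, where $C_p^0(f\otimes g)=f\Xi_p\otimes\Xi_p^{-1}g$ is defined with pointwise products.

Since $\beta$ commutes with $J$, we have $J\hat\sigma(n)J^*=\tau\beta$. For $f\in\mathfrak h^\gamma$ and $g\in\mathfrak h^\delta$, the relation $fg=\beta(\gamma,\delta)\,gf$ gives $\mu\tau\beta=\mu$. Similarly,

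$$\beta(\gamma+p,\delta-p)=\beta(\gamma,\delta)\,\beta(p,\gamma)\,\beta(\delta,-p)$$

gives $\tau\beta\,C_p^0=C_{-p}^0\,\tau\beta$. This proves conditions 1 and 2. Condition 3 holds because $J$, $\tau$ and $\beta$ each normalize the span.

Now let $F$ be invertible and let $\sigma'$ be another exchange operator. The unitary $T=J\hat\sigma(n)^{-1}\sigma'J^*$ satisfies $\mu T=\mu$, commutes with every $C_p^0$, and normalizes the span of $K_1$ and $K_2$. For $Z=x\cdot K_1+y\cdot K_2$ one has

$$(C_p^0)^{-1}Z\,C_p^0=Z+p\cdot(x-y).$$

Conjugation by $T$ thus preserves $x-y$, which means that $T^{-1}ZT=Z+z\cdot K_{12}$ for some $z$ depending on $Z$.

Apply $\mu$ to this equation with $Z=x\cdot K_{12}$. Using $\mu T=\mu$ and $\mu K_{12}=K\mu$, we get $z\cdot K\mu=0$, so $z=0$ for these $Z$. Thus $T$ commutes with $K_{12}$. For general $Z$, the numerical commutator $[Z,K_{12}]$ is then preserved by $T$. This forces $Fz=0$, and again $z=0$. Hence $T$ commutes with all the operators $W(x)\otimes W(y)$.

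For a smooth section $h$, the section $h'=(T-1)h$ consequently satisfies $\mu\,(W(x)\otimes W(y))\,h'=0$ for all $x$ and $y$. On the covering space, write $h'=\sum h_{\gamma\delta}\,\xi_\gamma\otimes\xi_\delta$. Evaluating the last equation at the origin gives

$$\sum_{\gamma,\delta}h_{\gamma\delta}(x,y)\,\xi_\gamma\xi_\delta=0.$$

Under lattice shifts of $x$ and $y$, the terms acquire a common factor from $\mathcal L$ and pairwise distinct characters of $\mathbb Z^d\times\mathbb Z^d$. By linear independence of characters, each term vanishes. Therefore $T=1$ and $\sigma'=\hat\sigma(n)$.

For trivial $\mathcal L$, the operator $\hat\sigma$ sends $\Xi_p\otimes\Xi_q$ to $\Xi_q\otimes\Xi_p$ multiplied by the phase in (5.1). This is the braiding of [4] on the dual torus.

### 5.3 Dual Fock Modules

Let $\kappa$ also denote the operator that multiplies two legs of grades $\gamma,\delta\in G$ by $\kappa(\gamma,\delta)$. It commutes with the $K_j$ and is a 2-cocycle, so Sections 4.1 and 4.2 apply unchanged to $\mathsf J(n)\kappa$. Since $\kappa^*\tau\kappa=\tau\beta$, the corresponding twisted flip is exactly $\hat\sigma(n)$.

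The dual description therefore has ordinary statistics as well. Its oscillators $\hat{\mathsf a}^*_\theta$ obey (4.4) with $\hat\sigma$ in place of $\sigma$. For $f\in\mathfrak h^\gamma$, they act on states of total grade $\delta$ as $\kappa(\gamma,\delta)\,\mathsf a^*_\theta(f)$.

Let $U$ be the unitary on $\mathcal H\otimes\mathbb C^r$ that acts as $1\otimes\xi_\delta$ on states of total grade $\delta$. The identity $\xi_{\gamma+\delta}^*\xi_\gamma\xi_\delta=\kappa(\gamma,\delta)$ gives

$$U^*\big(\mathsf a^*_\theta(f)\otimes\xi_\gamma\big)U=\hat{\mathsf a}^*_\theta(f)\otimes1,\qquad f\in\mathfrak h^\gamma. \tag{5.3}$$

*The twisted oscillators of the matrix description, dressed with their 't Hooft matrices, are unitarily equivalent to $r$ copies of the twisted oscillators of the dual description.* For trivial $\mathcal L$ this is the covariance of Fock modules found in [4]. Equation (5.3) establishes it for every flux $F$, every dimension and every solution of (2.4). For invertible $F$, Section 5.2 shows in addition that no other braiding of the dual field is compatible with its bimodule structure.

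Algebraically, the twisted coproducts $J_{abc}^*\Delta(\,\cdot\,)J_{abc}$ join the symmetry algebras of all the dual spaces into one coassociative system. This realizes, for magnetic translations, the link between dual twisted symmetries anticipated at the end of [4]. Our arguments use the constancy of the background throughout. They leave open the case of a varying magnetic field, and the question of what replaces the twist at the singular points of Section 3.4.

## References

[1] M. Chaichian, P. P. Kulish, K. Nishijima and A. Tureanu, Phys. Lett. B 604 (2004) 98.

[2] R. Oeckl, Nucl. Phys. B 581 (2000) 559.

[3] G. Fiore and J. Wess, Phys. Rev. D 75 (2007) 105022.

[4] M. Riccardi and R. J. Szabo, *Duality and braiding in twisted quantum field theory*, arXiv:0711.1525.

[5] G. Fiore, *On second quantization on noncommutative spaces with twisted symmetries*, arXiv:0811.0773.

[6] M. Dimitrijević Ćirić, N. Konjik, V. Radovanović and R. J. Szabo, *Braided quantum electrodynamics*, JHEP 08 (2023) 211.

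[7] G. Fiore, *On quantum mechanics with a magnetic field on $\mathbb R^n$ and on a torus $\mathbb T^n$, and their relation*, arXiv:1103.0034.

[8] F. D'Andrea, G. Fiore and D. Franco, *Modules over the noncommutative torus and elliptic curves*, arXiv:1307.6802.

[9] F. D'Andrea and D. Franco, *Non-associative geometry of quantum tori*, SIGMA 12 (2016) 015, arXiv:1509.05347.

[10] B. Jurčo, P. Schupp and J. Wess, *Noncommutative line bundle and Morita equivalence*, hep-th/0106110.

[11] H. Bursztyn, V. Dolgushev and S. Waldmann, *Morita equivalence and characteristic classes of star products*, arXiv:0909.4259.

[12] F. D'Andrea and T. Weber, *Twist star products and Morita equivalence*, arXiv:1708.01288.

[13] O. Babelon, D. Bernard and E. Billey, Phys. Lett. B 375 (1996) 89.

[14] P. Xu, *Triangular dynamical r-matrices and quantization*, math/0005006.

[15] P. Etingof and D. Nikshych, *Dynamical twists in group algebras*, math/0101046.

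[16] M. A. Rieffel and A. Schwarz, Int. J. Math. 10 (1999) 289.

[17] A. Polishchuk and A. Schwarz, *Categories of holomorphic vector bundles on noncommutative two-tori*, math/0211262.

[18] H. Kajiura, *Categories of holomorphic line bundles on higher dimensional noncommutative complex tori*, hep-th/0510119.

[19] G. B. Folland, *Harmonic Analysis in Phase Space*, Princeton University Press, 1989.

[20] C. C. Moore, Trans. Amer. Math. Soc. 221 (1976) 1.

[21] A. Kleppner, Math. Ann. 158 (1965) 11.

[22] E. Artin, *Geometric Algebra*, Interscience, 1957.
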